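\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\T{\mathbb T}\def\D{\mathbb D}\def\A{\mathbb A}\def\P{\mathbb P}
\def\v{\varepsilon}\def\p{\partial}\def\n{\nabla}\def\dv{\operatorname{div}}
\def\W{\mathcal W}\def\E{\mathcal E}\def\TT{\mathcal T}\def\LL{\mathcal L}\def\G{\mathcal G}
\def\ee{\mathsf e}\def\jj{\mathsf j}\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[The small Deborah number limit at finite mass loading]{The small Deborah number limit for fluid-particle flows: global weak solutions at finite mass loading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
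We study the small Deborah number limit of the Vlasov-Fokker-Planck equation coupled with the incompressible Navier-Stokes equation on $\T^3$, when the particles carry a finite fraction of the mass and their density has variations of order one. The free energy is then of size $\v^{-2}$ and gives no uniform bound on the fluid. We prove that weak solutions with arbitrarily large fluid energy nevertheless converge, globally in time, to a weak solution of a system of Kazhikhov-Smagulov type, provided that the mass loading times the oscillation of the density is small compared with the viscosity. No regularity of the limit is assumed. Light particles are included without any smallness condition. For a uniform density the viscosity of the fluid may also tend to zero, and the limit is then a Leray solution whose viscosity comes entirely from the particles. The main tool is a bound on the work that an incompressible flow can extract from Brownian particles.
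\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Sprays and dilute suspensions of Brownian particles are commonly described by a kinetic equation coupled to a fluid through Stokes drag. We consider the scaled Vlasov-Fokker-Planck and incompressible Navier-Stokes (VFP-INS) system
\begin{equation}\label{VFP}
\left\{\begin{aligned}
&\p_tf^\v+\frac1\v v\cdot\n_xf^\v=\frac1{\v^2}\dv_v\big[\n_vf^\v+(v-\v u^\v)f^\v\big],\\
&\p_tu^\v+u^\v\cdot\n_xu^\v+\n_x\pi^\v=\nu_\v\Delta_xu^\v+\frac{\kappa_\v}{\v^3}\int_{\R^3}(v-\v u^\v)f^\v\,dv,\qquad \dv_xu^\v=0,
\end{aligned}\right.
\end{equation}
for $t\ge0$, $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The unknowns are the particle distribution $f^\v\ge0$, the fluid velocity $u^\v$ and the pressure $\pi^\v$. The parameters are the Deborah number $\v$, the viscosity $\nu_\v$ and the mass loading $\kappa_\v$, which compares the mass of the particles with that of the fluid. The equilibrium is $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

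The choice $\kappa_\v=\v^2$, $\nu_\v=1$ is the light particle regime of \cite{GJV1,FQW}. If instead $\kappa_\v=\kappa$ and $\nu_\v=\nu$ are fixed, then \eqref{VFP} is one fixed physical system observed on lengths $\v^{-1}$ and times $\v^{-2}$. Formally $f^\v\to nM$ and $u^\v\to u$, where
\begin{equation}\label{KS}
\left\{\begin{aligned}
&\p_tn+u\cdot\n n=\Delta n,\qquad \dv u=0,\\
&(1+\kappa n)(\p_tu+u\cdot\n u)-\kappa\n n\cdot\n u+\n\pi=\nu\Delta u+\kappa\dv(n\,\A u),
\end{aligned}\right.
\end{equation}
and $(\A u)_{ij}=\frac12(\p_ju_i-\p_iu_j)$. This is a mixture model of Kazhikhov-Smagulov type \cite{KS}. For $\kappa=0$ it reduces to the Navier-Stokes and Kramers-Smoluchowski system of \cite{GJV1,FQW}.

\subsection{Previous results and our contributions}\

\textit{Previous results for ``well-posedness''}: Classical solutions of the VFP-INS system near equilibrium were constructed by Goudon-He-Moussa-Zhang \cite{GHMZ}. Global weak solutions are due to Chae-Kang-Lee \cite{CKL} in the whole space, and a general theory on the torus is given by Dechicha-Hmidi \cite{DH}. Near equilibrium, friction also yields global solutions for an inviscid fluid \cite{CDM} and a global inviscid limit \cite{LNSW}. For weak solutions of Kazhikhov-Smagulov systems we refer to \cite{KS} and to Bresch-Giovangigli-Zatorska \cite{BGZ}.

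\smallskip
\textit{Previous results for ``hydrodynamic limit''}: Goudon-Jabin-Vasseur \cite{GJV1} treated light particles in two dimensions by compactness. Still in two dimensions, Choi-Jung \cite{CJ} obtained rates of convergence to classical solutions, and Li-Wen \cite{LW} obtained global pointwise rates for large data. In three dimensions, Fang-Qi-Wen \cite{FQW} proved global pointwise convergence for small smooth data; their paper is the starting point of this one. In the fine particle regime \cite{GJV2,FLQW} the mass loading is of order one, but the scaling is hyperbolic and the particles do not diffuse in the limit. Goudon-Vasseur \cite{GV} derived a different mixture model with Fick's law from a fluid-kinetic description and studied its stability.

For the Boltzmann equation, the convergence of global weak solutions to Leray solutions \cite{BGL,GSR} concerns small fluctuations of a constant state. Variations of order one in the parabolic scaling lead to the ghost effect \cite{Sone}, which has been justified by expansion around regular solutions; see \cite{EGMW}. We know of no earlier passage from global weak solutions of a kinetic model to global weak solutions of a fluid model in such a regime.

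\smallskip
\textit{Mathematical challenges and our contributions}: The basic estimate for \eqref{VFP} is the decay of
\[
\frac12\|u^\v\|_{L^2}^2+\frac{\kappa_\v}{\v^2}H(f^\v|M),
\]
where $H$ is the relative entropy. A nonconstant density makes $H$ of order one. Thus, when $\kappa_\v\gg\v^2$, the particles store an unbounded amount of free energy, and one must show that the fluid receives only a bounded part of it. A comparison with a smooth solution of \eqref{KS} cannot do this for all time, since none is known to exist for large data. Moreover, the energy bounds allow the fluid to move faster than the thermal speed, and they allow the particles to form dense clumps. We proceed as follows.
\begin{itemize}
\item We prove that the work done by the particles on any incompressible flow is at most $C\int_0^T\|\n u\|_{L^2}^2\,dt$ plus an initial term, uniformly in $\v$ and $T$ (Proposition \ref{work}). The proof takes place in a Lipschitz moving frame, in which $u$ enters the estimates only through its gradient.
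\item We pass to the limit in a truncated kinetic equation. We show that the clumps exert a negligible force, so that their momentum flux never has to be estimated.
\end{itemize}
The frame combines the maximal function estimate of Crippa-De Lellis \cite{CDL} with Lipschitz truncation \cite{AF}, and is related to the straightening of characteristics in \cite{HMM}. We also use time weights in the manner of H\'erau \cite{Her}, and renormalized conservation laws in the manner of \cite{GSR}.

\subsection{Notation}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with $C$ independent of $\v$.
\item $\P$ is the Leray projection, and $\D\phi$ is the symmetric part of $\n\phi$.
\item $H(f|G)=\iint\big(f\log(f/G)-f+G\big)\,dxdv$.
\item To a pair $(f,u)$ we attach the density $\rho=\int f\,dv$, the field $W=\n_v\log f+v-\v u$, and the work
\[
\W(t)=\frac1{\v^3}\int_0^t\!\iint u\cdot(v-\v u)f\,dxdvds .
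\]
\end{itemize}

\subsection{Main result}
A \emph{weak solution} of \eqref{VFP} is a distributional solution of the Cauchy problem such that, for every $T>0$,
\[
f^\v\in L^\infty((0,T)\times\T^3\times\R^3),\quad (1+|v|^2)f^\v\in L^\infty(0,T;L^1),\quad u^\v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),
\]
and, for almost every $t$,
\begin{equation}\label{fluid}
\frac12\|u^\v(t)\|_{L^2}^2+\nu_\v\int_0^t\|\n u^\v\|_{L^2}^2\,ds\le\frac12\|u^{\v,in}\|_{L^2}^2+\kappa_\v\W^\v(t).
\end{equation}
For bounded $f^{\v,in}$ with finite energy, the constructions in \cite{CKL,DH} give such solutions. Indeed, their approximations obey the maximum principle, and \eqref{fluid} passes to the limit because $\iiint u\cdot vf$ converges and $\iint\rho|u|^2$ is lower semicontinuous. Our results apply to every weak solution.

Let $n^{in}\in H^1(\T^3)$ satisfy $0<\underline n\le n^{in}\le\overline n<\infty$. We assume that
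\begin{equation}\label{data}
H(f^{\v,in}|n^{in}M)\lesssim\v^2,\qquad u^{\v,in}\rightharpoonup u^{in}\ \text{in }L^2,\qquad \frac1\v\int vf^{\v,in}\,dv\to j^{in}\ \text{in }\mathcal D'.
\end{equation}
An example is $f^{\v,in}=n^{in}M(v-\v w^{in})$ with any $w^{in}\in L^2$. No relation between $j^{in}$ and $u^{in}$ is required. We call $(n,u)$ a \emph{weak solution} of \eqref{KS} with these data if
\begin{gather}
\iint n(\p_t\psi+u\cdot\n\psi+\Delta\psi)+\int n^{in}\psi(0)=0,\label{weak1}\\
\iint\Big[(1+\kappa n)\,u\cdot\big(\p_t\phi+(\D\phi)u\big)-\kappa\n n\cdot(\D\phi)u+\Big(\nu+\frac\kappa2n\Big)u\cdot\Delta\phi\Big]+\int(u^{in}+\kappa j^{in})\cdot\phi(0)=0\label{weak2}
\end{gather}
for all $\psi,\phi\in C_c^\infty([0,\infty)\times\T^3)$ with $\dv\phi=0$.

\begin{theorem}\label{thm1}
For every $\Lambda\ge2$ there is $c_\Lambda>0$ with the following property. Let $\nu_\v=\nu>0$ and $\v^2\le\kappa_\v\to\kappa\in[0,\infty)$. Assume \eqref{data}, $\overline n\le\Lambda\underline n$ and
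\begin{equation}\label{small}
\kappa_\v(\overline n-\underline n)\le c_\Lambda\nu .
\end{equation}
Then any weak solutions of \eqref{VFP} satisfy
\begin{equation}\label{leray}
\operatorname*{ess\,sup}_{t\ge0}\|u^\v(t)\|_{L^2}^2+\int_0^\infty\|\n u^\v\|_{L^2}^2\,dt\lesssim1 .
\end{equation}
Along a subsequence, for every $T>0$,
\[
f^\v\to nM\ \text{ in }L^1((0,T)\times\T^3\times\R^3),\qquad u^\v\to u\ \text{ in }L^2((0,T)\times\T^3).
\]
The limit is a global weak solution of \eqref{KS}, with $\underline n\le n\le\overline n$, $n\in L^\infty(0,T;H^1)$, and $u$ obeying \eqref{leray}.

If $\kappa=0$, then \eqref{small} holds automatically for small $\v$. If in addition $u^{\v,in}\to u^{in}$ in $L^2$, then $u$ satisfies Leray's energy inequality.
\end{theorem}

Condition \eqref{small} is of the same kind as the one under which weak solutions are constructed in \cite{KS}. It does not involve the size of the velocities. For a uniform initial density, the viscosity of the fluid may disappear in the limit.

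\begin{theorem}\label{thm2}
Let $\kappa_\v=\kappa>0$ and $\v\le\nu_\v\to\nu\in[0,\infty)$, and assume \eqref{data} with $n^{in}=1$. Then any weak solutions of \eqref{VFP} have a subsequence along which $u^\v\to u$ in $L^2((0,T)\times\T^3)$ for every $T$. The limit is a weak solution of
\[
(1+\kappa)(\p_tu+u\cdot\n u)+\n\pi=\Big(\nu+\frac\kappa2\Big)\Delta u,\qquad\dv u=0,\qquad u(0)=\frac{\P(u^{in}+\kappa j^{in})}{1+\kappa},
\]
and for almost every $t$
\begin{equation}\label{EI}
\frac{1+\kappa}2\|u(t)\|_{L^2}^2+\Big(\nu+\frac\kappa2\Big)\int_0^t\|\n u\|_{L^2}^2\,ds\le\limsup_{\v\to0}\Big[\frac12\|u^{\v,in}\|_{L^2}^2+\frac\kappa{\v^2}H(f^{\v,in}|M)\Big].
\end{equation}
In particular, $u$ is a Leray solution if $u^{\v,in}=u^{in}$ and $f^{\v,in}=M(v-\v u^{in})$, even when $\nu=0$.
\end{theorem}

\begin{remark}
Three points remain open. We do not know whether \eqref{small} can be removed. For $\kappa>0$, Theorem \ref{thm1} gives the bound \eqref{leray} but not the sharp energy inequality associated with \eqref{KSenergy} below. Theorem \ref{thm2} does not cover $\nu_\v\equiv0$. Unlike \cite{FQW}, we obtain no rate and no pointwise convergence, since the limit is not known to be unique or bounded.
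\end{remark}

\subsection{Organization of the paper}
Section \ref{s2} derives \eqref{KS} formally. Section \ref{s3} contains the estimate of the work, which concerns only the linear kinetic equation. The two theorems are proved in Section \ref{s4}.

\section{Formal analysis via Hilbert expansion}\label{s2}

Fix $\kappa$ and $\nu$, and write $f^\v=f_0+\v f_1+\v^2f_2+\cdots$ and $u^\v=u+\cdots$. The terms of order $\v^{-2}$ and $\v^{-1}$ in the kinetic equation give
\[
f_0=nM,\qquad f_1=n\,w\cdot v\,M,\qquad w=u-\n\log n,
\]
up to a multiple of $M$ in $f_1$. At order one, integration against $1$ and $v\otimes v-I$ gives
\[
\p_tn+\dv(nw)=0,\qquad\int(v\otimes v-I)f_2\,dv=n\,w\otimes w-n\,\D w .
\]
The drag cancels in the balance of the total momentum $u^\v+\kappa\v^{-1}\int vf^\v dv$. The large term $\kappa\v^{-2}\n\rho^\v$ in this balance is absorbed by the pressure. Hence
\[
\p_t(u+\kappa nw)+\dv(u\otimes u+\kappa n\,w\otimes w)+\n\pi=\nu\Delta u+\kappa\dv(n\,\D w).
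\]
Substituting $nw=nu-\n n$ and discarding gradients, we arrive at \eqref{KS}. As in \cite{BGZ}, the terms quadratic in $\n n$ cancel, and smooth solutions satisfy
\begin{equation}\label{KSenergy}
\frac12\frac d{dt}\int(1+\kappa n)|u|^2+\nu\int|\n u|^2+\kappa\int n|\A u|^2=0 .
\end{equation}
This identity is not the limit of the free energy balance, whose leading term only describes the decay of $\int n\log n$. We must therefore subtract that term at the kinetic level.

\section{Energy estimate}\label{s3}

In this section $0<\v\le\frac1{10}$, and $u$ is a \emph{given} smooth divergence-free field on $[0,T]\times\T^3$. The function $f$ solves the first equation of \eqref{VFP} with this field. We assume that $f^{in}/M$ is bounded above and below by positive constants, which will not enter the estimates. Then $f$ is smooth for $t>0$ and has two-sided Gaussian bounds, which justifies the computations below. In particular,
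\begin{equation}\label{entropy}
\frac1{\v^2}H(f(t)|M)+\frac1{\v^4}\int_0^t\!\iint f|W|^2+\W(t)=\frac1{\v^2}H(f^{in}|M).
\end{equation}

\subsection{Total energy estimate}
Let $n^{in}\in H^1$ with $1\le n^{in}\le\Lambda$, and set
\[
\E=\int_0^T\|\n u\|_{L^2}^2\,dt+\frac1{\v^2}H(f^{in}|n^{in}M)+\|\n n^{in}\|_{L^2}^2 .
\]

\begin{proposition}\label{work}
There is a constant $C_\Lambda$, depending only on $\Lambda$, such that $\W(t)\le C_\Lambda\E$ for $0\le t\le T$.
\end{proposition}

\begin{proposition}\label{structure}
Assume that $\E+\sup_t\|u\|_{L^2}^2\le A$, and that $\W\ge-A/\kappa$ on $[0,T]$, where $\v^2/A\le\kappa\le A$. Put $\eta=\v/\sqrt\kappa$. Then there is a function $m(t,x)\in[1,\Lambda]$ such that
\begin{gather}
\sup_t\|\n m\|_{L^2}\lesssim1,\qquad\sup_t\|\rho-m\|_{L^1}\lesssim\v,\label{S1}\\
\int_0^T\!\iint f|W|^2\lesssim\v^2,\qquad\Big\|\frac1\v\int fW\,dv+\n m\Big\|_{L^1_{t,x}}\lesssim\eta .\label{S2}
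\end{gather}
Moreover, for $K\ge K_0=(8e\Lambda)^2$,
\begin{equation}\label{S3}
\sup_t\iint_{f>KM}f\lesssim\frac{\eta^2}{\log K},\qquad\frac\kappa{\v^3}\int_0^T\!\iint_{f>KM}f|W|\lesssim\frac1{\sqrt{\log K}}+\sqrt\v .
\end{equation}
The constants depend only on $A$, $\Lambda$ and $T$.
\end{proposition}

We prove both propositions in the variables $t/\v^2$ and $x/\v$, with the velocity $\v u$, and we keep the same letters. The torus becomes the torus $\T_\v$ of side $1/\v$. The parameter $\v$ disappears from the kinetic equation and from the formulas for $W$, $\W$ and $\E$. The new values of $\W$ and $\E$ are the old ones divided by $\v$, and we denote the new value of $\E$ by $\ee$.

Until the end of Subsection \ref{ss35}, all constants depend only on $\Lambda$. We write $e(t)$ for a nonnegative function, which may change from line to line, such that $\int_0^Te\,dt\lesssim\ee$.

\subsection{The moving frame}
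Particles at zero temperature would have a velocity field $\beta$ solving $\p_t\beta+\beta\cdot\n\beta=u-\beta$. This equation develops caustics. The next lemma removes them at a cost controlled by $\n u$.

\begin{lemma}\label{frame}
There are a smooth vector field $\beta$ and a smooth function $0\le\zeta\le1$ on $[0,T]\times\T_\v$ such that $\beta(0)=0$, each $\beta(t)$ is $\frac1{10}$-Lipschitz, and the following holds. With $D_t=\p_t+\beta\cdot\n$ and $u'=u-\beta-D_t\beta$,
\[
\sup_t\int(1-\zeta)+\int_0^T\!\!\int\Big(|\n\beta|^2+|\dv\beta|+\zeta|u'|+\zeta|u'|^2+(1-\zeta)+|\n\zeta|+|D_t\zeta|\Big)\lesssim\int_0^T\|\n u\|_{L^2}^2\,dt .
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero for $t>T$, and put $d_j=\int_j^{j+1}\|\n u\|_{L^2}^2dt$. Let $\ell(t,\cdot)$ be a suitable constant multiple of the maximal function of $|\n u(t)|$. Then $\|\ell\|_{L^2}\lesssim\|\n u\|_{L^2}$ and (see \cite{CDL})
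\[
|u(t,x)-u(t,x')|\le\big(\ell(t,x)+\ell(t,x')\big)|x-x'|.
\]
We construct $\beta$ on $[j,j+1]$ by induction, assuming that $\beta(j)$ is $\frac1{20}$-Lipschitz. Below, $c>0$ is a small absolute constant.

\textbf{Step 1: Good trajectories.} Let $X(t,y)$ solve $\ddot X=u(t,X)-\dot X$ with $X(j)=y$ and $\dot X(j)=\beta(j,y)$. Set
\[
G_t=\Big\{y:\int_j^t\ell^2(s,X(s,y))\,ds\le c^2\Big\},\qquad G=G_{j+1},\qquad B_j=\T_\v\setminus G .
\]
For $y,y'\in G_t$, lifted to $\R^3$, the difference $Y=X(\cdot,y)-X(\cdot,y')$ satisfies $|\dot Y|\le\frac1{20}|y-y'|+2c\sup|Y|$ on $[j,t]$. Hence $\frac12|y-y'|\le|Y|\le2|y-y'|$ there. Changing variables, we get
\[
c^2|B_j|\le\int_j^{j+1}\!\!\int_{G_t}\ell^2(t,X(t,y))\,dydt\le8\int_j^{j+1}\|\ell\|_{L^2}^2\,dt\lesssim d_j .
\]

\textbf{Step 2: Extension.} The map $y\mapsto u(\cdot,X(\cdot,y))$ is $4c$-Lipschitz from $G$ to $L^2(j,j+1)$. Whitney's linear extension \cite[Ch.~VI]{Stein} applies to Hilbert-valued maps, and gives a $Cc$-Lipschitz extension $F$ to $\T_\v$. If $G$ is empty, take $F=0$.

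Let $\tilde X$ solve $\ddot{\tilde X}=F(y)-\dot{\tilde X}$ with the same data as $X$. Then $\tilde X=X$ on $G$. The map $\dot{\tilde X}(t,\cdot)$ has Lipschitz constant at most $e^{-(t-j)}/20+Cc$, and $\tilde X(t,\cdot)-\mathrm{id}$ is $\frac1{10}$-Lipschitz. We may therefore define
\[
\beta(t,\tilde X(t,y))=\dot{\tilde X}(t,y),\qquad\tilde u(t,\tilde X(t,y))=F(y)(t).
\]
The Lipschitz constant of $\beta(t)$ is at most $\frac{10}9(e^{-(t-j)}/20+Cc)$. This is below $\frac1{10}$, and below $\frac1{20}$ at $t=j+1$. So the induction continues, and $D_t\beta=\tilde u-\beta$, that is, $u'=u-\tilde u$.

\textbf{Step 3: Bounds on $\beta$.} On the trajectories issued from $G$ we have $\tilde u=u$, hence $\n\tilde u=\n u$ almost everywhere. Along almost every other trajectory, $\int_j^{j+1}|\n\tilde u|^2dt\lesssim1$. Since $\dv u=0$,
\[
\int_j^{j+1}\!\!\int|\n\tilde u|^2+|\dv\tilde u|\lesssim d_j+|B_j|\lesssim d_j .
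\]
The matrix $\n\beta$ solves $D_t\n\beta+\n\beta+(\n\beta)^2=\n\tilde u$, and $|\dv\beta|\le\frac3{10}$. Therefore
\[
\frac d{dt}\int|\n\beta|^2+\int|\n\beta|^2\lesssim\int|\n\tilde u|^2,\qquad
\frac d{dt}\int|\dv\beta|+\frac12\int|\dv\beta|\lesssim\int|\n\beta|^2+|\dv\tilde u|.
\]
Integration in time gives the bounds on $\n\beta$ and $\dv\beta$.

\textbf{Step 4: The cutoff.} Fix a nonnegative $\varphi_0\in C_c^\infty(\R^3)$ with $\varphi_0\ge1$ on the unit ball, and put $z_j=\min(1,\varphi_0*1_{B_j})$. Then $\int z_j+|\n z_j|\lesssim d_j$.

If $z_j(y)<1$, then $G$ fills at least three quarters of the unit ball centered at $y$. The function $U(t,y)=u'(t,\tilde X(t,y))$ vanishes on $G$, and $\iint|\n U|^2\lesssim d_j$. Cover $\{z_j<1\}$ by such balls with bounded overlap. The Poincar\'e inequality, followed by the Cauchy-Schwarz inequality on $B_j$, gives
\[
\int_j^{j+1}\!\!\int_{z_j<1}|U|^2+|U|\lesssim d_j .
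\]
Let $Z_j$ solve $D_tZ_j=0$ with $Z_j(j)=z_j$. Take a smooth $0\le\psi_0\le1$ that equals $1$ on $[0,1]$ and is supported in $[-1,2]$. The function $\zeta=\prod_j(1-\psi_0(t-j)Z_j)$ has all the required bounds, because the flow of $\beta$ has bounded distortion over bounded times.

Finally, extend $\beta$ by zero to $t<0$, and mollify $\beta$ and $\zeta$ using only past times. Since $\p_t\beta$ and $\n\beta$ belong to $L^2$ and $\zeta$ is Lipschitz, the bounds persist for a fine enough mollification. If $\n u\equiv0$, no mollification is needed.
\end{proof}

\subsection{\textit{A priori} estimates for the kinetic part}
Put $\xi=v-\beta(t,x)$ and $f=M(\xi)h(t,x,\xi)$. We use the notation
\[
\la F\ra=\iint FM\,d\xi dx,\qquad\|F\|^2=\la|F|^2\ra,\qquad\bar F=\int FM\,d\xi,
\]
\[
\TT=\p_t+(\beta+\xi)\cdot\n_x,\qquad\dv_MF=M^{-1}\dv_\xi(MF),\qquad\LL=\dv_M\n_\xi .
\]
Thus $\frac d{dt}\la F\ra=\la\TT F+F\dv\beta\ra$. We also set
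\[
a=u-\beta,\qquad b=\xi\cdot\n\beta-u',\qquad\text{so that}\qquad W=\n_\xi\log h-a .
\]
By Lemma \ref{frame}, $\la\zeta|b|^2+|\n a|^2+|\dv a|\ra\le e(t)$. The field $a$ itself may be large, but it does not appear in the equation for $h$, which reads
\[
\TT h+h\dv\beta=\dv_M(\n_\xi h+bh).
\]
For a smooth function $\Psi$, the chain rule gives
\begin{equation}\label{ren}
(\TT-\LL)\Psi(h)=\dv_M\big(bh\Psi'(h)\big)-h\Psi'(h)\dv\beta-\Psi''(h)\n_\xi h\cdot(\n_\xi h+bh).
\end{equation}

Let $I_k=[2^{-k},2^k\Lambda]$. We fix four smooth functions on $[0,\infty)$.
\begin{itemize}
\item $\Gamma$ is convex and vanishes on $I_1$. Its second derivative has bounded support and is positive on $I_4\setminus I_1$.
\item $0\le\gamma\le1$ equals $1$ on $I_2$ and is supported in $I_3$.
\item $\Theta'=\gamma$, and $\Theta(s)=s$ on $I_2$.
\item $\Upsilon''(s)=\gamma(s)/s$, and $\Upsilon(s)=0$ for large $s$.
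\end{itemize}
Then $\Theta$, $\Upsilon$ and $\Upsilon'$ are bounded. For $n\in[1,\Lambda]$ we have
\begin{equation}\label{elem}
|s-\Theta(s)|+1-\gamma(s)\lesssim\Gamma(s),\qquad\Gamma(s)+|\Theta(s)-n|^2\lesssim s\log(s/n)-s+n .
\end{equation}
The next lemma is an approximate maximum principle.

\begin{lemma}\label{maxp}
We have
\[
\sup_t\big\la|h-\Theta(h)|+1-\zeta^2\gamma(h)\big\ra\lesssim\ee,\qquad\big\la\zeta1_{\{h\in I_3\setminus I_2\}}|\n_\xi h|^2\big\ra\le e(t).
\]
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the slope of $\Gamma$ at infinity, and put $\Psi(s)=\Gamma(s)-\lambda s$ for $s\geq 0$. Since $\Gamma''$ has bounded support, $\Psi$, $s\Psi'$ and $s^2\Psi''$ are bounded. By \eqref{ren},
\begin{align*}
\frac d{dt}\la\zeta\Psi(h)\ra&=\la\Psi\,\TT\zeta\ra+\la\zeta(\Psi-h\Psi')\dv\beta\ra-\la\zeta\Gamma''\n_\xi h\cdot(\n_\xi h+bh)\ra\\
&\le-\tfrac12\la\zeta\Gamma''|\n_\xi h|^2\ra+e(t).
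\end{align*}
Adding the conserved quantity $\lambda\la h\ra$ turns $\la\zeta\Psi(h)\ra$ into $\la\zeta\Gamma(h)+\lambda(1-\zeta)h\ra$. At $t=0$ this is $O(\ee)$, by \eqref{elem}, Lemma \ref{frame} and the bound $s\lesssim1+\Gamma(s)$. Hence
\[
\sup_t\la\zeta\Gamma(h)+(1-\zeta)h\ra+\int_0^T\la\zeta\Gamma''|\n_\xi h|^2\ra\,dt\lesssim\ee .
\]
The claims follow from \eqref{elem} and $\sup_t\int(1-\zeta)\lesssim\ee$.
\end{proof}

\subsection{\textit{A priori} estimates for the macroscopic part}
The macroscopic part of $h$ is represented by the solution of
\[
(\TT-\LL)N=0,\qquad N(0,x,\xi)=(M*n^{in})(x).
\]
For any solution of this equation, the fields $p=\n_\xi N$ and $q=\n_\xi N+\n_xN$ satisfy
\begin{equation}\label{pq}
(\TT-\LL)p=-q,\qquad(\TT-\LL)q=-q-(\n\beta)^{\mathsf T}(q-p).
\end{equation}
The damping of $q$ expresses Fick's law.

\begin{lemma}\label{ref}
We have $1\le N\le\Lambda$, $|p|+|q|\lesssim1$, and
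\[
\sup_t\big(\|p\|^2+\|q\|^2\big)+\int_0^T\big(\|q\|^2+\|\n_\xi p\|^2+\la|p|^4\ra\big)\,dt\lesssim\ee .
\]
\end{lemma}

\begin{proof}
The bounds on $N$ follow from the maximum principle. By \eqref{pq}, the function $Q=|p|^2+|q|^2+2N^2$ satisfies $(\TT-\LL)Q\le-|p|^2-|q|^2\le2\Lambda^2-Q$. Hence $Q\lesssim1$. Using this bound in \eqref{pq}, we obtain
\[
\tfrac12\tfrac d{dt}\|q\|^2+\|\n_\xi q\|^2+\|q\|^2\lesssim\|\n\beta\|\,\|q\|.
\]
Since $\|q(0)\|\le\|\n n^{in}\|_{L^2}$, it follows that $\sup_t\|q\|^2+\int_0^T(\|q\|^2+\|\n_\xi q\|^2)\,dt\lesssim\ee$.

Next, differentiating the equation for $N$ in $x$ gives
\begin{equation}\label{H1}
\tfrac12\tfrac d{dt}\|\n_xN\|^2+\|\n_\xi\n_xN\|^2\lesssim\|\n\beta\|\,\la|\n_xN|^4\ra^{1/2}.
\end{equation}
We have $\bar p=\bar q-\n\bar N$, and both $\bar N$ and $\bar p$ are bounded. An integration by parts therefore gives
\[
\int|\bar p|^4=\int|\bar p|^2\bar p\cdot\bar q+\int\bar N\dv(|\bar p|^2\bar p)\lesssim\Big(\int|\bar p|^4\Big)^{1/2}\big(\|q\|+\|\n_\xi\n_xN\|\big).
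\]
The function $\n_xN+\bar p=(\n_xN-\n\bar N)+\bar q$ is bounded. By the Gaussian Poincar\'e inequality, its norm is at most $\|\n_\xi\n_xN\|+\|q\|$. Consequently
\[
\la|\n_xN|^4\ra^{1/2}\lesssim\|\n_\xi\n_xN\|+\|q\|.
\]
We insert this in \eqref{H1}, integrate in time, and use $p=q-\n_xN$.
\end{proof}

We now compare $h$ with $N$. Fix a smooth probability density $\varphi$ supported in the unit ball, and set
\[
r=\zeta\Theta(h)-N,\qquad\omega=\zeta\gamma(h),\qquad\tilde\omega=\varphi*_x\omega .
\]

\begin{lemma}\label{comp}
We have $\displaystyle\sup_t\|r\|^2+\int_0^T\big(\|\n_\xi r\|^2+\|\omega-\tilde\omega\|^2+\|\n_x\tilde\omega\|^2\big)\,dt\lesssim\ee$.
\end{lemma}

\begin{proof}
Let $Z=\zeta\Psi(h)$, where $\Psi$ is $\Theta$ or $\gamma$. Then $\Psi''$ vanishes outside $I_3\setminus I_2$. By \eqref{ren} and Lemmas \ref{frame} and \ref{maxp},
\[
(\TT-\LL)Z=\dv_MF_1+F_2,\qquad\la|F_1|^2+|F_2|\ra\le e(t).
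\]
Suppose that $(\TT-\LL)\Omega=0$ and $0\le\Omega\le\Lambda$. Since $Z-\Omega$ is bounded, the energy estimate gives
\begin{equation}\label{cmp}
\tfrac d{dt}\|Z-\Omega\|^2+\|\n_\xi(Z-\Omega)\|^2\le e(t),
\end{equation}
with $e$ independent of $\Omega$. We have $\|r(0)\|^2\lesssim\ee$ by \eqref{elem} and $\|n^{in}-M*n^{in}\|_{L^2}\lesssim\|\n n^{in}\|_{L^2}$. So the choice $\Omega=N$ proves the bounds on $r$.

For $\omega$, Lemma \ref{maxp} gives $\|\n_\xi\omega\|^2\le e(t)$ and $\sup_t\|\omega-1\|^2\lesssim\ee$. The second bound settles the interval $[0,1]$. For $j\ge1$, let $\Omega$ solve $(\TT-\LL)\Omega=0$ with $\Omega(j-1)=\omega(j-1)$. All time intervals below are intersected with $[0,T]$. By \eqref{cmp},
\[
\sup_{[j-1,j+1]}\|\omega-\Omega\|^2+\int_{j-1}^{j+1}\|\n_\xi\Omega\|^2\,dt\lesssim\int_{j-1}^{j+1}e\,dt .
\]
Let $p_\Omega,q_\Omega$ be the fields in \eqref{pq} for $\Omega$. Put $s=t-j+1\in[0,2]$ and $Y=3p_\Omega+sq_\Omega$. Then
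\[
(\TT-\LL)Y=-(2+s)q_\Omega-s(\n\beta)^{\mathsf T}(q_\Omega-p_\Omega).
\]
Since $sq_\Omega=Y-3p_\Omega$ and $\beta$ is $\frac1{10}$-Lipschitz, we find
\[
\tfrac d{ds}\big(s\|Y\|^2\big)\le-3\|Y\|^2+C\|p_\Omega\|\,\|Y\|.
\]
Thus $\int\|Y\|^2ds\lesssim\int\|p_\Omega\|^2ds$, and so $\int_j^{j+1}\|\n_x\Omega\|^2dt\lesssim\int_{j-1}^{j+1}e\,dt$. To conclude, note that $\|\omega-\tilde\omega\|+\|\n_x\tilde\omega\|\lesssim\|\omega-\Omega\|+\|\n_x\Omega\|$, and sum over $j$.
\end{proof}

\subsection{Proof of Proposition \ref{work}}\label{ss35}
We subtract from the entropy the part that is released by diffusion, and define
\[
\mathcal F=\iint f\log\frac f{M(v)}\,dxdv-\la\zeta^2\Upsilon(h)\ra .
\]
In this subsection $\gamma$, $\Theta$ and $\Upsilon$ are evaluated at $h$ unless another argument is shown.

\textbf{Step 1: The balance law.} By \eqref{ren} and Lemma \ref{frame},
\[
\frac d{dt}\la\zeta^2\Upsilon\ra=-\Big\la\zeta^2\gamma\frac{|\n_\xi h|^2}h\Big\ra-\la\zeta^2\n_\xi\Theta\cdot b\ra+O(e(t)).
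\]
Since $W=\n_\xi\log h-a$, we have $|\n_\xi h|^2/h=h|W|^2+2\n_\xi h\cdot a-h|a|^2$. Together with \eqref{entropy}, this yields
\begin{equation}\label{bal}
\frac d{dt}(\mathcal F+\W)+\la(1-\zeta^2\gamma)h|W|^2\ra+\mathcal A=\la\zeta^2\n_\xi\Theta\cdot(b+2a)\ra+O(e(t)),
\end{equation}
where $\mathcal A=\la\zeta^2\gamma h|a|^2\ra$. In the next two steps we use the identity $\zeta\n_\xi\Theta=p+\n_\xi r$.

\textbf{Step 2: The term in $b$.} Gaussian integration by parts and Lemmas \ref{frame}, \ref{ref} and \ref{comp} give
\begin{gather*}
|\la\zeta^2\n_\xi\Theta\cdot u'\ra|=|\la\zeta^2\Theta\,\xi\cdot u'\ra|\lesssim\la\zeta|u'|\ra\le e(t),\\
|\la\zeta(p+\n_\xi r)\cdot(\xi\cdot\n\beta)\ra|\lesssim\big(\|\n_\xi p\|+\|\n_\xi r\|\big)\|\n\beta\|\le e(t).
\end{gather*}

\textbf{Step 3: The term in $a$.} Here $a$ must always carry the weight present in $\mathcal A$. As $h\ge\frac18$ on the support of $\gamma$, we have $\|\omega a\|^2\lesssim\mathcal A$. By Jensen's inequality,
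\[
\|\tilde\omega a\|^2\lesssim\|\omega a\|^2+\|\n a\|^2\lesssim\mathcal A+e(t).
\]
We decompose
\[
\zeta^2\n_\xi\Theta=(1-\zeta\gamma^2)\zeta^2\gamma\n_\xi h+\omega^2(q+\n_\xi r)-(\omega^2-\tilde\omega^2)\n_xN-\tilde\omega^2\n_xN ,
\]
and call $J_1,\dots,J_4$ the integrals of these four terms against $a$. By the Cauchy-Schwarz inequality,
\[
|J_1|^2\lesssim\mathcal A\,\la(1-\zeta\gamma^2)^2\zeta^2\gamma|\n_\xi h|^2\ra\le\mathcal A\,e(t).
\]
Indeed, Lemma \ref{maxp} applies where $h\notin I_2$. Where $h\in I_2$, the integrand equals $(1-\zeta)^2|p+\n_\xi r|^2$, which is $O(1-\zeta+|\n_\xi r|^2)$. Since $\n_xN$ is bounded,
\[
|J_2|+|J_3|\lesssim\big(\|q\|+\|\n_\xi r\|+\|\omega-\tilde\omega\|\big)\big(\|\omega a\|+\|\tilde\omega a\|\big).
\]
In the last term we integrate by parts in $x$. This is where $\dv a=-\dv\beta$, that is, the incompressibility of $u$, is used:
\[
|J_4|=\big|\la N(\tilde\omega^2\dv a+2\tilde\omega\,a\cdot\n_x\tilde\omega)\ra\big|\lesssim\la|\dv\beta|\ra+\|\tilde\omega a\|\,\|\n_x\tilde\omega\|.
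\]
By Lemmas \ref{ref} and \ref{comp} and Young's inequality, $\sum|J_i|\le\frac14\mathcal A+e(t)$.

\textbf{Step 4: Coercivity.} Put $m=\bar N\in[1,\Lambda]$. The Gaussian Poincar\'e inequality gives $\|N-m\|\le\|p\|$. So Lemmas \ref{frame}--\ref{comp} imply
\begin{equation}\label{close}
\sup_t\big(\|\Theta-m\|^2+\la|h-\Theta|\ra+\|\n m\|^2\big)\lesssim\ee .
\end{equation}
The function $\Upsilon$ is Lipschitz and has a bounded second derivative. Hence
\[
\Upsilon(h)=\Upsilon(m)+\Upsilon'(m)(h-m)+O\big(|\Theta-m|^2+|h-\Theta|\big).
\]
On $I_2$ we have $\Upsilon(s)=s\log s-c_1s-c_0$ for some constants $c_0,c_1$. It follows that, at every time,
\[
\mathcal F=H(f|mM)+c_1\iint f+c_0|\T_\v|+O(\ee).
\]
The two middle terms are constant in time. At $t=0$,
\[
H(f^{in}|m(0)M)\lesssim H(f^{in}|n^{in}M)+\|n^{in}-m(0)\|_{L^2}^2\lesssim\ee .
\]
Integrating \eqref{bal}, we conclude that for $t\le T$
\begin{equation}\label{total}
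H(f(t)|m(t)M)+\int_0^t\Big(\la(1-\zeta^2\gamma)h|W|^2\ra+\tfrac12\mathcal A\Big)ds+\W(t)\lesssim\ee .
\end{equation}
The first two terms are nonnegative, and Proposition \ref{work} follows. \qed

\subsection{Proof of Proposition \ref{structure}}
Put $\ee_1=\ee+\sup_t(-\W(t))$, still in the rescaled variables. Let $\G=\{\zeta^2\gamma(h)>\frac12\}$. On $\G$ the function $h$ is comparable to $1$, and Lemma \ref{maxp} gives $\sup_t\la1_{\G^c}\ra\lesssim\ee$.

Write $W=W_1+W_2$ with $W_1=1_\G\,p/h$. On $\G$,
\[
hW_2=-(1-\zeta)p+\zeta\n_\xi r-\zeta^2\gamma ha+(1-\zeta^2\gamma)hW,
\]
while $W_2=W$ on $\G^c$. By \eqref{total} and Lemmas \ref{ref} and \ref{comp},
\[
\sup_tH(f|mM)+\int_0^T\la h|W_2|^2+1_\G|a|^2\ra\,dt\lesssim\ee_1,\qquad\int_0^T\la h|W_1|^4\ra\,dt\lesssim\ee .
\]

We now return to the original variables. Space integrals are multiplied by $\v^3$, and space-time integrals by $\v^5$. The assumptions give $\ee\lesssim\v^{-1}$, $\ee_1\lesssim\eta^2\v^{-3}$ and $\v\lesssim\eta\lesssim1$. Thus \eqref{close} gives \eqref{S1}, and
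\begin{equation}\label{W12}
\sup_tH(f|mM)\lesssim\eta^2,\qquad\int_0^T\!\iint f|W_2|^2\lesssim\v^2\eta^2,\qquad\int_0^T\!\iint f|W_1|^4\lesssim\v^4 .
\end{equation}
These bounds imply the first estimate in \eqref{S2}. They also imply the first estimate in \eqref{S3}, since $s\log(s/m)-s+m\ge\frac12s\log K$ for $s\ge K\ge K_0$. For the second estimate in \eqref{S2}, we use
\[
\int fW\,dv+\v\n m=\int\big(hW_2+q-1_{\G^c}\,p\big)M\,d\xi .
\]
The three terms on the right are $O(\v\eta)$, $O(\v^2)$ and $O(\v^2)$ in $L^1_{t,x}$.

It remains to estimate the force on $\{f>KM\}$. Let $\mu_1$ be the integral of $f$ over the part of this set that lies in $\G$. In the next three sentences, $u$, $\beta$ and $a$ denote the rescaled fields. On this part,
\[
\exp\big(\xi\cdot\beta+\tfrac12|\beta|^2\big)=M(\xi)/M(v)\ge K_0/(8\Lambda)\ge e^2,
\]
so $(1+|\xi|)|\beta|\ge1$. Put $R=|\log\v|$. Then at least one of the inequalities $(1+|\xi|)|u|\ge\frac12$, $|\xi|\ge R$ and $|a|\ge1/(4R)$ holds. The original velocity is bounded in $L^{10/3}_{t,x}$, so Chebyshev's inequality gives
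\[
\mu_1\lesssim\v^{10/3}+e^{-R^2/4}+R^2\v^2\eta^2\lesssim\v^{4/3}\eta^2 .
\]
By \eqref{W12} and H\"older's inequality,
\[
\frac1{\v\eta^2}\int_0^T\!\iint_{f>KM}f|W|\lesssim\frac1{\v\eta^2}\Big(\v\eta\,\frac\eta{\sqrt{\log K}}+\v\mu_1^{3/4}\Big)\lesssim\frac1{\sqrt{\log K}}+\sqrt\v .
\]
Since $\kappa/\v^3=1/(\v\eta^2)$, the proof is complete. \qed

\section{Proof of main result}\label{s4}

Dividing $f^\v$ by $\underline n$ and multiplying $\kappa_\v$ by $\underline n$, we may assume that $\underline n=1$.

\subsection{Approximation and truncation}
The following lemma transfers the results of Section \ref{s3} to weak solutions.

\begin{lemma}\label{approx}
Fix $\v$, $T$ and a weak solution $(f^\v,u^\v)$. There are pairs $(f_k,u_k)$ as in Section \ref{s3} such that
\[
H(f_k^{in}|n^{in}M)\le H(f^{\v,in}|n^{in}M),\qquad\|u_k\|_{L^\infty_tL^2_x}\le\|u^\v\|_{L^\infty_tL^2_x},
\]
and, as $k\to\infty$:
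\begin{itemize}
\item $u_k\to u^\v$ in $L^2(0,T;H^1)$;
\item $(1+|v|)(f_k-f^\v)\to0$ in $L^1_{x,v}$, at $t=0$ and in $L^\infty(0,T)$;
\item the drag forces converge in $L^1_{t,x}$, and $\W_k\to\W^\v$ uniformly on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_k$ be mollifications of $u^\v$, and let $f_k^{in}=\min(\max(f^{\v,in},M/k),kM)$ with $k\ge\Lambda$. This truncation does not increase the relative entropy. Constants in this proof may depend on $\v$ and $T$.

The maximum principle bounds $f_k$ in $L^\infty$. Put $j_k=\int vf_k\,dv$ and $E_k=\iint(1+|v|^2)f_k$. The usual interpolation inequalities give $\|\rho_k\|_{L^{5/3}}\le CE_k^{3/5}$ and $\|j_k\|_{L^{5/4}}\le CE_k^{4/5}$. Since $E_k'\le C+C\|u_k\|_{L^6}\|j_k\|_{L^{6/5}}$, the $E_k$ are bounded.

The difference $f^\v-f_k$ solves the linear equation with the smooth field $u_k$ and the source $\v^{-1}\dv_v((u_k-u^\v)f^\v)$. Solutions of the adjoint equation obey an $L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ estimate that is independent of $u_k$. By duality,
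\[
\|f^\v-f_k\|_{L^\infty_tL^2_{x,v}}\le C\|f^{\v,in}-f_k^{in}\|_{L^2}+C\|(u^\v-u_k)f^\v\|_{L^2_{t,x,v}}.
\]
This tends to zero, because $f^\v$ is bounded and $\rho^\v\in L^\infty_tL^{3/2}_x$. Interpolation now gives the weighted $L^1$ convergence, the convergence of $\rho_k$ in $L^\infty_tL^{3/2}_x$, and that of $j_k$ in $L^\infty_tL^{6/5}_x$. Hence the forces converge in $L^2_tL^{6/5}_x$, and $\W_k$ converges uniformly.
\end{proof}

Once $T$ is fixed, we choose $k=k(\v)$ so that all these differences are at most $\v^2$, and we write $(f,u)$ for $(f_k,u_k)$. Limits of $u$ will be denoted by $u_*$.

Let $K\ge K_0$. Take a smooth concave nondecreasing function $\Xi$ with $\Xi(s)=s$ for $s\le K$, $\Xi$ constant for $s\ge2K$, and $s|\Xi''(s)|\le C$. Put
\[
g=f/M,\qquad f^\flat=M\,\Xi(g),\qquad\chi=\Xi'(g),\qquad\mu=\int1_{\{g>K\}}M\,dv,\qquad\jj=\frac1\v\int vf^\flat\,dv .
\]
Then $0\le f^\flat,\chi f\le2KM$. From now on, constants may depend on $K$, except those multiplying $(\log K)^{-1/2}$. The chain rule gives
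\begin{gather}
\p_tf^\flat+\frac1\v v\cdot\n_xf^\flat=\frac1{\v^2}\dv_v(\chi fW)-S,\qquad S=\frac1{\v^2}\,g\,\Xi''(g)\,fW\cdot(W+\v u),\label{trunc}\\
\chi fW=\n_vf^\flat+vf^\flat-\v u\chi f,\qquad\jj=\frac1\v\int\chi fW\,dv+u\int\chi f\,dv .\label{flux}
\end{gather}
By \eqref{data}, $\iint_{g>K}(1+\log g)f^{in}\lesssim\v^2$ at $t=0$. The inequality $|v|g\le g\log g+e^{|v|}$ and H\"older's inequality then give
\begin{equation}\label{init}
\iint(f-f^\flat)(0)\lesssim\v^2,\qquad\iint|v|(f-f^\flat)(0)\lesssim\v^{3/2}.
\end{equation}

We test \eqref{trunc} against $\theta\Phi$, where $\Phi$ is a polynomial in $v$. Here $\theta(v)$ is a smooth cutoff equal to $1$ for $|v|\le R$ and to $0$ for $|v|\ge2R$, with $R=|\log\v|$. Since $f^\flat$ and $\chi f$ are at most $2KM$, removing $\theta$ from a term that does not contain $S$ costs less than any power of $\v$.

First take $\Phi=\psi+\v v\cdot\n\psi$. Using \eqref{flux}, we get
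\begin{equation}\label{mass}
\frac d{dt}\iint f^\flat\theta\Phi=\iint f^\flat\big(\p_t\Phi+v\otimes v:\n^2\psi\big)+\iint\chi f\,u\cdot\n\psi-\iint S\theta\Phi+o(1),
\end{equation}
where $o(1)$ is understood in $L^1(0,T)$.

Next, let $\dv\phi=0$ and $\Phi_k=(v\cdot\n_x)^{k-1}(v\cdot\phi)$, and take
\[
\Phi=\frac1\v\Phi_1+\frac12\Phi_2+\frac\v6\Phi_3 .
\]
The part $\Phi_1/\v$ produces the force $-\v^{-3}\int\chi fW\,dv$. For the other two parts we use \eqref{flux} and the identities
\[
(\Delta_v-v\cdot\n_v)\Phi_2=-2\Phi_2,\qquad(\Delta_v-v\cdot\n_v)\Phi_3=2v\cdot\Delta\phi-3\Phi_3,\qquad\n_v\Phi_2=2(\D\phi)v .
\]
The singular terms in $\Phi_2$ and $\Phi_3$ then cancel those coming from the transport. Adding the fluid equation, we obtain
\begin{equation}\label{mom}
\begin{aligned}
\frac d{dt}\Big[\int u^\v\cdot\phi+\kappa_\v\iint f^\flat\theta\Phi\Big]={}&\int u^\v\cdot\big(\p_t\phi+(\D\phi)u^\v+\nu_\v\Delta\phi\big)+\kappa_\v\int\jj\cdot\Big(\p_t\phi+(\D\phi)u+\frac13\Delta\phi\Big)\\
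&+\kappa_\v\iint\Big[f^\flat\Big(\frac12\p_t\Phi_2+\frac\v6\p_t\Phi_3+\frac16\Phi_4\Big)+\frac16\chi f\,u\cdot\n_v\Phi_3\Big]+\mathcal R .
\end{aligned}
\end{equation}
The remainder $\mathcal R$ contains the force on $\{g>K\}$, the term in $S$, and the error made by replacing $\chi f$ with $f^\flat$ in $\v^{-1}\iint\chi f\,u\cdot(\D\phi)v$. Since $\int1_{\{g>K\}}|v|M\,dv\lesssim\mu^{3/4}$,
\begin{equation}\label{rem}
\|\mathcal R\|_{L^1(0,T)}\le\|\phi\|_{L^\infty}\frac{\kappa_\v}{\v^3}\iiint_{g>K}f|W|+\frac{C\kappa_\v}\v\Big(R\iiint|S|+\iint\mu^{3/4}|u|\Big)+o(1).
\end{equation}
We shall also need the Gaussian averages
\begin{equation}\label{gauss}
\int\Phi_2M\,dv=\int\Phi_4M\,dv=0,\qquad\int\n_v\Phi_3\,M\,dv=\Delta\phi .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\

\textbf{Step 1: Uniform bounds.} We claim that, with $C_0$ independent of $\v$ and $T$,
\begin{equation}\label{Wosc}
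\W^\v(T)\le C_\Lambda(\overline n-1)\int_0^T\|\n u^\v\|_{L^2}^2\,dt+C_0 .
\end{equation}
By Lemma \ref{approx}, it suffices to prove this for the pairs $(f_k,u_k)$. If $\overline n\ge2$, it follows from Proposition \ref{work}, and if $\overline n=1$, from \eqref{entropy}. If $1<\overline n<2$, write
\[
f_k^{in}=(2-\overline n)\frac{f_k^{in}}{n^{in}}+(\overline n-1)\,\tilde n\,\frac{f_k^{in}}{n^{in}},\qquad\tilde n=1+\frac{n^{in}-1}{\overline n-1}\in[1,2].
\]
For a given velocity field, the work is linear in the initial datum. We apply \eqref{entropy} to the first part, and Proposition \ref{work} with $\tilde n$ to the second. This proves \eqref{Wosc}.

Take $c_\Lambda=1/(2C_\Lambda)$. Then \eqref{fluid}, \eqref{small} and \eqref{Wosc} give \eqref{leray}. They also give $\kappa_\v\W^\v\ge-\frac12\|u^{\v,in}\|_{L^2}^2$. So Proposition \ref{structure} applies to $(f,u)$ on any fixed interval $[0,T]$, with $\eta=\v/\sqrt{\kappa_\v}$. Along a subsequence, $u\rightharpoonup u_*$ in $L^2(0,T;H^1)$.

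\textbf{Step 2: The remainders.} By \eqref{S2} and the logarithmic Sobolev and Csisz\'ar-Kullback inequalities, $f-\rho M(v-\v u)=O(\v)$ in $L^1_{t,x,v}$. With \eqref{S1} and \eqref{S3}, this gives
\begin{equation}\label{L1}
\|f-mM\|_{L^1_{t,x,v}}+\iiint_{g>K}f\lesssim\v,\qquad\sup_t\|\mu\|_{L^1}\lesssim\eta^2 .
\end{equation}
Integrate \eqref{trunc} over all variables. Since $f^\flat\le f$ and the mass of $f$ is conserved, \eqref{init} gives $-\iiint S\lesssim\v^2$. As $\Xi''\le0$, Young's inequality yields
\[
\iiint|S|\lesssim\v^2+\iint\mu|u|^2\lesssim\v^2+\min\big(\eta^{4/3},\v^{2/5}\big).
\]
Here we used \eqref{L1}, $\mu\le1$, and the bounds of $u$ in $L^2_tL^6_x$ and $L^{10/3}_{t,x}$. Similarly, $\iint\mu^{3/4}|u|\lesssim\eta^{3/2}$. Since $\kappa_\v=\v^2/\eta^2$ and $\eta\gtrsim\v$, the middle term of \eqref{rem} is $O(R\v^{1/3})$. By \eqref{S3},
\begin{equation}\label{Rsmall}
\limsup_{\v\to0}\|\mathcal R\|_{L^1(0,T)}\le C\|\phi\|_{L^\infty}(\log K)^{-1/2}.
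\end{equation}

\textbf{Step 3: The density.} Let $\psi=\psi(x)$. By \eqref{mass}, the function $\iint f^\flat\theta\Phi$ is bounded in $W^{1,1}(0,T)$. By \eqref{L1}, it differs from $\int m\psi$ by $o(1)$ in $L^1(0,T)$. Since $m$ is bounded in $L^\infty(0,T;H^1)$, a subsequence converges to some $n$ in $L^2_{t,x}$.

Thus $f$, $f^\flat$ and $\chi f$ converge to $nM$ in $L^1$. The velocity moments of the last two are bounded, so they converge in $L^2_{t,x}$. Passing to the limit in \eqref{mass}, we obtain \eqref{weak1} for $(n,u_*)$.

\textbf{Step 4: Strong convergence of the velocity.} By \eqref{flux} and \eqref{S2}, $\jj$ is bounded in $L^2_{t,x}$. If $\kappa=0$, then $\kappa_\v\jj\to0$ in $L^2_{t,x}$. If $\kappa>0$, then $\eta\to0$, and \eqref{flux}, \eqref{S2} and \eqref{S3} give
\begin{equation}\label{fick}
\jj-(nu-\n m)\to0\quad\text{in }L^1_{t,x}.
\end{equation}
Let $\phi=\phi(x)$ be divergence-free. In both cases, the bracket on the left of \eqref{mom} equals $\int(1+\kappa n)u\cdot\phi+o(1)$ in $L^1(0,T)$. By \eqref{mom}, it is bounded in $W^{1,1}(0,T)$.

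So each Fourier coefficient of $\P((1+\kappa n)u)$ is relatively compact in $L^1(0,T)$. This field is also bounded in $L^\infty_tL^2_x$, so it converges strongly in $L^2(0,T;H^{-1})$. Pairing it with $u\rightharpoonup u_*$, we get
\[
\iint(1+\kappa n)|u|^2\to\iint(1+\kappa n)|u_*|^2 .
\]
Hence $u\to u_*$ in $L^2_{t,x}$, and the same holds for $u^\v$.

\textbf{Step 5: The momentum equation.} Integrate \eqref{mom} in time, with $\phi$ vanishing near $t=T$. By \eqref{data}, \eqref{init} and \eqref{gauss}, the initial term tends to $\int(u^{in}+\kappa j^{in})\cdot\phi(0)$. If $\kappa>0$, then $\jj\rightharpoonup nu_*-\n n$ in $L^2_{t,x}$ by \eqref{fick}. By \eqref{gauss}, the terms with the factor $\kappa_\v$ converge in all cases to
\[
\kappa\iint(nu_*-\n n)\cdot\Big(\p_t\phi+(\D\phi)u_*+\frac13\Delta\phi\Big)+\frac\kappa6\iint nu_*\cdot\Delta\phi .
\]
The field $\n n$ is orthogonal to $\p_t\phi$ and $\Delta\phi$. So \eqref{weak2} holds for $(n,u_*)$ up to the error \eqref{Rsmall}. The pair $(n,u_*)$ is the limit of $(\rho^\v,u^\v)$ and does not depend on $K$, so we may let $K\to\infty$. A diagonal argument in $T$ gives a global solution.

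Finally, if $\kappa=0$, then \eqref{Wosc} and \eqref{leray} give $\kappa_\v\W^\v\le C\kappa_\v\to0$. When the data converge strongly, \eqref{fluid} thus yields Leray's energy inequality. \qed

\subsection{Proof of Theorem \ref{thm2}}\

\textbf{Step 1: Bounds.} Adding \eqref{fluid} and $\kappa$ times \eqref{entropy}, we get, for almost every $t$,
\begin{equation}\label{E2}
\frac12\|u^\v(t)\|_{L^2}^2+\frac\kappa{\v^2}H(f(t)|M)+\int_0^t\Big(\nu_\v\|\n u^\v\|_{L^2}^2+\frac\kappa{\v^4}\iint f|W|^2\Big)ds\le E_0+o(1),
\end{equation}
where $E_0$ is the right-hand side of \eqref{EI}. Since $\nu_\v\ge\v$, we have $\|u\|_{L^2_tL^6_x}\lesssim\v^{-1/2}$ and $\|u\|_{L^2_tL^4_x}\lesssim\v^{-3/8}$. Also $\sup_t\iint_{g>K}f\lesssim\v^2/\log K$, with a constant independent of $K$. Therefore
\[
\iint\mu|u|^2\lesssim\v^{1/3},\qquad\iint\mu^{3/4}|u|\lesssim\v^{9/8},\qquad\iiint|S|\lesssim\v^2+\v\Big(\iint\mu|u|^2\Big)^{1/2}\lesssim\v^{7/6}.
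\]
The first term of \eqref{rem} is $O((\log K)^{-1/2})$ by the Cauchy-Schwarz inequality. So \eqref{Rsmall} holds again.

\textbf{Step 2: Moment equations.} Put $g^\flat=(\Xi(g)-1)/\v$ and $\sigma=\int g^\flat M\,dv$. By \eqref{E2}, both $g^\flat$ and $(\chi g-1)/\v$ are bounded in $L^\infty_tL^2(M\,dxdv)$. We have
\[
\n_vg^\flat-u=\chi gW/\v+(\chi g-1)u .
\]
The function $\int|\chi g-1|^2M\,dv$ is bounded and is $O(\v^2)$ in $L^\infty_tL^1_x$. So the right-hand side is $O(\v^{1/6})$ in $L^2(M\,dtdxdv)$. By the Gaussian Poincar\'e inequality, in the same space,
\begin{equation}\label{CE}
g^\flat=\sigma+v\cdot u+O(\v^{1/6}).
\end{equation}
Let $\mathsf P=\int(v\otimes v-I)g^\flat M\,dv$. In Steps 2 and 3 we insert the cutoff $\theta$ in the definitions of $\jj$ and $\mathsf P$, which changes them by less than any power of $\v$. Testing \eqref{trunc} against $\theta v$ and $\theta(v\otimes v-I)$, and using \eqref{CE}, we find
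\begin{equation}\label{mm}
\v\p_t\jj+\n\sigma=\dv\mathsf r_1-\mathsf F+\mathsf s_1,\qquad\v\p_t\mathsf P+2\,\D\jj=\dv\mathsf r_2-2\mathsf G+\mathsf s_2 .
\end{equation}
The terms have the following sizes.
\begin{itemize}
\item $\mathsf F=\v^{-2}\int\chi fW\,dv$ and the symmetric part $\mathsf G$ of $\v^{-2}\int\chi fW\otimes v\,dv$ are bounded in $L^2_{t,x}$.
\item $\jj$ and $\mathsf P$ are bounded in $L^\infty_tL^2_x$.
\item $\jj-u$, $\mathsf P$, $\mathsf r_1$ and $\mathsf r_2$ are $O(\v^{1/6})$ in $L^2_{t,x}$.
\item $\mathsf s_1$ and $\mathsf s_2$ are $O(R^2\v^{7/6})$ in $L^1_{t,x}$.
\end{itemize}

\textbf{Step 3: Compactness.} Let $\Pi$ be the projection onto the Fourier modes $k_0\le|k|\le1/\v$. Set $z=\Pi\P\jj$ and $\Sigma=\D(-\Delta)^{-1}z$, so that $2\int\D\jj:\Sigma=\|z\|_{L^2}^2$. Multiply the second equation of \eqref{mm} by $\Sigma$ and integrate by parts in time. The first equation gives
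\[
\v\p_t\Sigma=\D(-\Delta)^{-1}\Pi\P(\dv\mathsf r_1-\mathsf F+\mathsf s_1).
\]
The operator $\n(-\Delta)^{-1}\Pi$ has norm $O(1/k_0)$ on $L^2$, and norm $O(\v^{-1/2})$ from $L^2$ to $L^\infty$. The second bound controls the terms in $\mathsf s_1$ and $\mathsf s_2$, and we obtain
\[
\int_0^T\|z\|_{L^2}^2\,dt\lesssim\frac1{k_0}+\v^{1/6}+R^2\v^{2/3}.
\]
The modes $|k|>1/\v$ contribute $O(\v^2/\nu_\v)=O(\v)$ to $\|u\|_{L^2_{t,x}}^2$. Since $\jj-u\to0$, the modes $|k|\ge k_0$ of $u$ are small in $L^2_{t,x}$ for large $k_0$, uniformly as $\v\to0$.

By \eqref{mom}, each Fourier coefficient of $u$ is relatively compact in $L^2(0,T)$, as in Step 4 of the previous proof. Hence, along a subsequence, $u$, $u^\v$ and $\jj$ converge in $L^2_{t,x}$ to the same field $u_*$. Step 5 of the previous proof now applies with $n=1$, and gives the stated equation and initial value.

\textbf{Step 4: The energy inequality.} By \eqref{mm}, $\mathsf G\rightharpoonup-\D u_*$ in $L^2_{t,x}$. For a smooth symmetric matrix field $\Sigma$,
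\[
\frac1{\v^4}\iiint f|W|^2\ge-2\iint\mathsf G:\Sigma-\iiint\chi^2f|\Sigma v|^2\longrightarrow2\iint\D u_*:\Sigma-\iint|\Sigma|^2 .
\]
So the lower limit of the left-hand side is at least $\iint|\D u_*|^2=\frac12\iint|\n u_*|^2$. For a smooth vector field $w$, Young's inequality gives
\[
\frac1{\v^2}H(f|M)\ge\frac1\v\iint v\cdot w\,f-\frac1{\v^2}\int\big(e^{\v^2|w|^2/2}-1\big).
\]
The proof of \eqref{init} applies at every time, so $\v^{-1}\int vf\,dv-\jj\to0$ in $L^\infty_tL^1_x$. Along a further subsequence it follows that $\liminf\v^{-2}H(f(t)|M)\ge\frac12\|u_*(t)\|_{L^2}^2$ for almost every $t$. Taking the lower limit in \eqref{E2} proves \eqref{EI}.

For $u^{\v,in}=u^{in}$ and $f^{\v,in}=M(v-\v u^{in})$, we have $j^{in}=u^{in}$ and $E_0=\frac{1+\kappa}2\|u^{in}\|_{L^2}^2$. In this case \eqref{EI} is Leray's inequality. \qed

\end{document}
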